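\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\rel}{\mathcal R}
\newcommand{\Gp}{\widehat{G(p)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[An elementary proof for a non-Sasakian $K$-contact manifold]{An elementary proof that a Lefschetz $K$-contact manifold of Tievsky type is not Sasakian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53D35}

\begin{document}

\begin{abstract}
Cappelletti-Montano, De Nicola, Marrero and Yudin found compact $K$-contact $5$-manifolds which are Lefschetz, formal and of Tievsky type, and which carry no Sasakian structure. We give a short self-contained proof of their theorem. Sasakian structures are excluded by a single product in twisted cohomology, using only the Hodge theorem and Stokes' formula.
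\end{abstract}

\maketitle

\section{Introduction}

The Reeb flow of a Sasakian manifold is isometric and transversely K\"ahler. A $K$-contact structure retains the first of these properties, and it is natural to ask which topological consequences of the second can tell the two kinds of structure apart; see \cite[Chapter 7]{BoGa}. Two such consequences concern us here.

Let $(M^{2n+1},\eta)$ be a compact contact manifold with Reeb field $\xi$ and basic cohomology $H_B^*(M)$. One says that $M$ is of \emph{Tievsky type} if $\Omega^*(M)$ is quasi-isomorphic, as a commutative differential graded algebra (CDGA), to
\begin{equation}\label{tievsky}
H_B^*(M)\otimes\Lambda\langle y\rangle,\qquad \deg y=1,\quad dy=[d\eta]_B,
\end{equation}
where $d$ vanishes on $H_B^*(M)$. One says that $M$ has the \emph{Hard Lefschetz property} if, for $0\le k\le n$, the set
\[
\rel_k=\bigl\{([\kappa],[\eta\wedge(d\eta)^{n-k}\wedge\kappa]) \bigm| \kappa\in\Omega^k(M),\ d\kappa=0,\ i_\xi\kappa=0,\ (d\eta)^{n-k+1}\wedge\kappa=0\bigr\}
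\]
is the graph of an isomorphism $H^k(M)\to H^{2n+1-k}(M)$. Compact Sasakian manifolds have both properties, by \cite{Ti} and \cite{CaNiYu} respectively. For the second property on $K$-contact manifolds and on solvmanifolds, see \cite{Li,AnGa}.

Cappelletti-Montano, De Nicola, Marrero and Yudin \cite[Theorem 4.1]{CDMY} showed that these conditions are not sufficient, even together with formality. Their examples are $5$-dimensional solvmanifolds $\Gp$. They compute the cohomology by Hattori's theorem \cite{Ha}. They exclude Sasakian structures by combining Sait\^o's rigidity theorem \cite{Sa} with Kasuya's theorem \cite{Ka} that a polycyclic fundamental group of a compact Sasakian manifold is virtually nilpotent.

The difficulty lies in this last result. Kasuya develops Hodge theory for twisted basic cohomology and deduces a scaling symmetry of the cohomology jump loci. He then applies separate results on the jump loci of solvmanifolds, and the structure theory of polycyclic groups. An earlier route, due to Chen \cite{Ch}, passes through quasi-regular structures and Campana's work on K\"ahler orbifolds. Later classification results for aspherical Sasakian manifolds \cite{DeYu,BaKa} also apply to these examples.

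The aim of this note is to prove the whole theorem of \cite{CDMY} without any of these results. For a closed $1$-form $\lambda$, put $d_\lambda=d+\lambda\wedge{}$. Suppose that $\lambda$ is not exact and that $\alpha$ is a $d_\lambda$-closed $1$-form. We show that on a compact Sasakian $5$-manifold there is then a closed non-exact $1$-form $\mu$ for which $\mu\wedge\alpha$ is $d_\lambda$-exact. On $\Gp$ the structure equations display a pair $(\lambda,\alpha)$ for which this fails. Thus the fundamental group plays no role, no jump locus has to be determined, and no Hodge theory of foliations is needed.

The use of harmonic forms with values in a flat line bundle comes from K\"ahler geometry \cite{Ar,Be,Si}, and the closest earlier work in the Sasakian setting is \cite{Ka}. Our Lemma~\ref{key} is a degree one consequence of the twisted K\"ahler identities found in \cite{Si,Ka}, and its untwisted case goes back to Tachibana \cite{Ta}. We prove it directly, by the classical argument with the Hodge--Riemann signs. The simplification comes from using this one identity as an obstruction on products.

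In Section~\ref{solv} we construct $\Gp$ and find a finite-dimensional algebra of forms which computes its cohomology. Section~\ref{obstruction} contains the obstruction, and Section~\ref{main} the theorem.

\section{A description of the compact solvmanifold}\label{solv}

The group and the lattices below are those of \cite{CDMY}, where the construction of the lattices is based on \cite{Has}.

\subsection{The Lie group $G(p)$}
Fix $p\ne0$ and a matrix $N=(n_{ij})_{i,j=0,1}\in SL(2,\Z)$ with eigenvalues $e^{p}$, $e^{-p}$. Such a matrix exists exactly when $e^p+e^{-p}$ is an integer. Write $H(1,1)$ for $\R^3$ with the Heisenberg product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and let $\psi_u$ be its automorphism $(x,y,z)\mapsto(e^{pu}x,e^{-pu}y,z)$. The group $G(p)$ is $H(1,1)\times\R^2$ with the product
\begin{equation}\label{product}
(h,u,t)(h',u',t')=\bigl(h\cdot\psi_u(h')\cdot(0,0,tu'),\ u+u',\ t+t'\bigr).
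\end{equation}
It has the left-invariant coframe
\begin{equation}\label{coframe}
\alpha=e^{-pu}dx,\quad \beta=e^{pu}dy,\quad \theta=du,\quad \gamma=dt,\quad \eta=dz-x\,dy-t\,du,
\end{equation}
which satisfies
\begin{equation}\label{structure}
d\alpha=-p\,\theta\wedge\alpha,\quad d\beta=p\,\theta\wedge\beta,\quad d\theta=d\gamma=0,\quad d\eta=\theta\wedge\gamma-\alpha\wedge\beta .
\end{equation}
Let $A,B,U,R,\xi$ be the dual frame. Then $\eta$ is a contact form with Reeb field $\xi=\partial/\partial z$.

\subsection{A co-compact discrete subgroup of $G(p)$}
Let $(x_0,x_1)$ and $(y_0,y_1)$ be eigenvectors of $N$ for $e^p$ and $e^{-p}$, and put $c=x_1y_0-x_0y_1\neq0$. The vectors $v_i=(x_i,y_i)$ span a lattice $L\subset\R^2$. The matrix $D=\operatorname{diag}(e^p,e^{-p})$ sends $v_i$ to $n_{i0}v_0+n_{i1}v_1$, so $DL=L$. For any $z_0,z_1\in\R$, the elements $h_i=(x_i,y_i,z_i)$ have the central commutator $h_2=(0,0,c)$. They therefore generate the discrete group
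\[
\Gamma_N=\{h_0^{m_0}h_1^{m_1}h_2^{m_2}\mid m_0,m_1,m_2\in\Z\}\subset H(1,1).
\]
The equations $\psi_1(h_i)=h_0^{n_{i0}}h_1^{n_{i1}}$, $i=0,1$, form an inhomogeneous linear system for $(z_0,z_1)$ with the invertible matrix $I-N$. For its solution we have $\psi_1(\Gamma_N)=\Gamma_N$, because $\psi_1$ fixes $h_2$ and $DL=L$.

Now fix any $z_0,z_1$ with $\psi_1(\Gamma_N)=\Gamma_N$. By \eqref{product}, the set $\Gamma(p)=\Gamma_N\times\Z\times c\Z$ is a discrete subgroup of $G(p)$. We put
\[
\Gp=\Gamma(p)\backslash G(p),
\]
and keep the same letters for the forms and vector fields induced on it.

The $z$-axis is central in $G(p)$ and meets $\Gamma(p)$ in $c\Z$. Modulo this axis, $\Gamma(p)$ becomes $(L\rtimes_D\Z)\times c\Z$. Hence the Reeb flow makes $\Gp$ a principal circle bundle over $Q=T_D\times(\R/c\Z)$, where $T_D$ is the mapping torus of $D$ acting on $\R^2/L$. In particular, $\Gp$ is compact, and its algebra $\Omega_B^*$ of basic forms is $\Omega^*(Q)$.

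\subsection{De Rham cohomology of $\Gp$}
Let $\cH\subset\Omega^*_B$ be the algebra generated by the closed forms $\theta$, $\gamma$ and $\alpha\wedge\beta$. Put
\[
\omega=d\eta=\theta\wedge\gamma-\alpha\wedge\beta,\qquad \sigma=\theta\wedge\gamma+\alpha\wedge\beta .
\]
Then $\omega\wedge\sigma=0$ and
\begin{equation}\label{H}
\begin{gathered}
\cH^0=\langle1\rangle,\qquad \cH^1=\langle\theta,\gamma\rangle,\qquad \cH^2=\langle\omega,\sigma\rangle,\\
\cH^3=\omega\wedge\cH^1=\sigma\wedge\cH^1,\qquad \cH^4=\langle\omega^2\rangle=\langle\sigma\wedge\theta\wedge\gamma\rangle .
\end{gathered}
\end{equation}
Part (a) below is the computation of $H^*(Q)$ in \cite{FeGr}; we include a proof.

\begin{proposition}\label{cohomology}
\begin{enumerate}[(a)]
\item The natural map $\cH\to H_B^*(\Gp)$ is an isomorphism of algebras.
\item The inclusion of $\cT=\cH\oplus(\eta\wedge\cH)$ in $\Omega^*(\Gp)$ is a quasi-isomorphism.
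\item The eight square-free monomials in the closed forms $\theta$, $\gamma$, $\eta\wedge\sigma$ represent a basis of $H^*(\Gp)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $D$ acts trivially on $H^0(\R^2/L)$ and $H^2(\R^2/L)$, and has no eigenvalue $1$ on $H^1(\R^2/L)$. By the Wang sequence, $T_D$ has Betti numbers $1,1,1,1$. So $Q$ has Betti numbers $1,2,2,2,1$, which are the dimensions of the spaces $\cH^k$. Every nonzero element of $\cH^k$ can be multiplied by an element of $\cH^{4-k}$ to give the volume form $\alpha\wedge\beta\wedge\theta\wedge\gamma$ of $Q$, and so it is not exact on $Q$.

(b) By averaging over the circle, $H^*(\Gp)$ is computed by the complex of $\xi$-invariant forms, which is $\Omega_B^*\oplus(\eta\wedge\Omega_B^*)$. The inclusion of $\cT$ in this complex induces the inclusion $\cH\subset\Omega_B^*$ both on the first summands, which are subcomplexes, and on the quotients by them. Now apply (a) and the five lemma.

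(c) The differential of $\cT$ is $\kappa+\eta\wedge\kappa'\mapsto\omega\wedge\kappa'$. By \eqref{H}, multiplication by $\omega$ on $\cH$ has cokernel with basis $1,\theta,\gamma,\theta\wedge\gamma$. Its kernel has as a basis the products of these four forms with $\sigma$.
\end{proof}

\begin{remark}
The generators in degrees $2$ and $3$ are printed in \cite{CDMY} with $\theta\wedge\gamma-\alpha\wedge\beta$, which equals $d\eta$, in place of $\sigma$. This sign does not affect the statement of the theorem.
\end{remark}

\section{An obstruction to the existence of Sasakian structures}\label{obstruction}

In this section $(M,\phi,\xi,\eta,g)$ is an arbitrary compact connected Sasakian $5$-manifold, $\omega=d\eta$, and $M$ is oriented by $\eta\wedge\omega^2$. Throughout the paper, contact metric structures are normalized by $d\eta(V,W)=g(\phi V,W)$. One passes to the other usual conventions by changing the sign of $\phi$ and rescaling $g$ on $\ker\eta$ by a constant.

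We use only that $\xi$ is Killing and that the local quotients by its flow are K\"ahler surfaces with K\"ahler form $\omega$; see \cite{BoGa}. Thus basic forms split into types $(r,s)$, on which $d=\partial+\bar\partial$, and basic $5$-forms vanish. Let $J$ act on basic forms of type $(r,s)$ as multiplication by $i^{r-s}$. It is real and multiplicative, and $J^2=-1$ on $1$-forms. For a basic $1$-form $\mu$ and a basic $2$-form $\Psi$ we have the pointwise identities
\begin{equation}\label{star}
*\mu=\eta\wedge\omega\wedge J\mu,\qquad\qquad *\Psi=-\eta\wedge J\Psi\quad\text{if }\ \omega\wedge\Psi=0 .
\end{equation}
The second expresses the fact that on a K\"ahler surface primitive $(1,1)$-forms are anti-self-dual, while forms of types $(2,0)$ and $(0,2)$ are self-dual.

For a closed real $1$-form $\lambda$, the operator $d_\lambda=d+\lambda\wedge{}$ satisfies $d_\lambda^2=0$ and
\begin{equation}\label{leibniz}
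d(\kappa\wedge\tau)=d_{-\lambda}\kappa\wedge\tau+(-1)^{\deg\kappa}\kappa\wedge d_\lambda\tau .
\end{equation}
Hence its formal adjoint is $\pm{*}d_{-\lambda}{*}$. We call a real $1$-form $\alpha$ \emph{$\lambda$-harmonic} if $d_\lambda\alpha=0$ and $d_{-\lambda}{*\alpha}=0$. Such a form is $L^2$-orthogonal to all forms $d_\lambda f$. Since $d_\lambda$ has the same symbol as $d$, the Hodge theorem for elliptic complexes \cite[Chapter IV]{We} applies: \emph{every $d_\lambda$-closed $1$-form is the sum of a $\lambda$-harmonic form and a form $d_\lambda f$.}

\begin{lemma}\label{key}
Let $\lambda$ be a basic $1$-form with $d\lambda=dJ\lambda=0$, which is either zero or not exact. Then every $\lambda$-harmonic $1$-form $\alpha$ is basic and satisfies
\[
d_\lambda J\alpha=-2\,J\lambda\wedge\alpha .
\]
\end{lemma}

\begin{proof}
Put $f=\alpha(\xi)$. Since $\lambda(\xi)=0$, Cartan's formula gives $\mathcal L_\xi\alpha=d_\lambda f$. This form is also $\lambda$-harmonic, because the Reeb flow preserves $g$ and $\lambda$. So it vanishes, and $df=-f\lambda$. If $\lambda=0$, then $f$ is constant and $f\,\eta\wedge\omega^2=\alpha\wedge\omega^2$ is exact, so $f=0$. If $\lambda$ is not exact, then $f$ has a zero, since otherwise $\lambda=-d\log|f|$. As $f$ solves a homogeneous linear differential equation along every path, again $f=0$. Thus $\alpha$ is basic.

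Consider the real basic $2$-forms
\[
\rho=d_\lambda J\alpha,\qquad \Psi=d_{-\lambda}J\alpha=\rho-2\,\lambda\wedge J\alpha .
\]
We have $\rho^{2,0}=i(\partial\alpha^{1,0}+\lambda^{1,0}\wedge\alpha^{1,0})=i(d_\lambda\alpha)^{2,0}=0$. So $\rho$ is of type $(1,1)$, and
\begin{equation}\label{JPsi}
J\Psi=\rho+2\,J\lambda\wedge\alpha .
\end{equation}
Both terms on the right are $d_\lambda$-closed, so $d_\lambda J\Psi=0$. Next, by \eqref{star},
\[
0=d_{-\lambda}{*\alpha}=d_{-\lambda}(\eta\wedge\omega\wedge J\alpha)=-\eta\wedge\omega\wedge\Psi ,
\]
so $\omega\wedge\Psi=0$. Therefore \eqref{leibniz} and \eqref{star} give
\[
d(\eta\wedge J\alpha\wedge J\Psi)=-\eta\wedge\Psi\wedge J\Psi=\Psi\wedge*\Psi .
\]
In the last two displays the term containing $d\eta$ in place of $\eta$ is a basic $5$-form, and so is zero. Stokes' formula now yields $\Psi=0$, and the claim follows from \eqref{JPsi}.
\end{proof}

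Applying the lemma twice gives a statement in which the Sasakian structure no longer appears.

\begin{proposition}\label{product-obstruction}
Let $M$ be a compact connected $5$-manifold which admits a Sasakian structure. Let $\lambda$ be a closed non-exact $1$-form, and $\alpha$ a $1$-form with $d_\lambda\alpha=0$. Then there is a closed non-exact $1$-form $\mu$ such that $\mu\wedge\alpha$ is $d_\lambda$-exact.
\end{proposition}

\begin{proof}
We may replace $(\lambda,\alpha)$ by $(\lambda+df,e^{-f}\alpha)$, because $d_{\lambda+df}(e^{-f}\kappa)=e^{-f}d_\lambda\kappa$. We may also replace $\alpha$ by $\alpha+d_\lambda f$, because $\mu\wedge d_\lambda f=-d_\lambda(f\mu)$ for closed $\mu$. So we can assume first that $\lambda$ is harmonic, and then that $\alpha$ is $\lambda$-harmonic.

Lemma~\ref{key} for the pair $(0,\lambda)$ shows that $\lambda$ is basic and that $\mu=J\lambda$ is closed. The form $*\mu=-\eta\wedge\omega\wedge\lambda$ is closed as well. Thus $\mu$ is harmonic and nonzero, hence not exact. Lemma~\ref{key} for the pair $(\lambda,\alpha)$ gives $\mu\wedge\alpha=-\frac12d_\lambda J\alpha$.
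\end{proof}

\section{The $K$-contact structure on $\Gp$ and its properties}\label{main}

We return to the notation of Section~\ref{solv}. The following is \cite[Theorem 4.1]{CDMY}.

\begin{theorem}
Let $g$ be the metric on $\Gp$ for which $A,B,U,R,\xi$ are orthonormal, and define $\phi$ by
\[
\phi A=-B,\qquad \phi B=A,\qquad \phi U=R,\qquad \phi R=-U,\qquad \phi\xi=0 .
\]
Then:
\begin{enumerate}[(1)]
\item $(\phi,\xi,\eta,g)$ is a $K$-contact structure.
\item $(\Gp,\eta)$ has the Hard Lefschetz property.
\item The real minimal model of $\Gp$ is $\Lambda\langle a_1,a_2,b\rangle$ with zero differential, where $\deg a_1=\deg a_2=1$ and $\deg b=3$. In particular, $\Gp$ is formal.
\item $(\Gp,\eta)$ is of Tievsky type.
\item There is no Sasakian structure on $\Gp$, whether compatible with $\eta$ or not.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em (1)} Evaluating on the frame and using \eqref{structure}, we get $\phi^2=-I+\eta\otimes\xi$, $\eta=g(\xi,\cdot)$ and $d\eta(V,W)=g(\phi V,W)$. The coefficients of the orthonormal coframe \eqref{coframe} do not depend on $z$, so $\xi$ is Killing.

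{\em (2)} For $k=0,1,2$ let $P^k$ be the kernel of multiplication by $\omega^{3-k}$ on $\cH^k$. Thus $P^0=\langle1\rangle$, $P^1=\langle\theta,\gamma\rangle$ and $P^2=\langle\sigma\rangle$. By \eqref{H}, Proposition~\ref{cohomology}(c) and the equality $[\sigma]=2[\theta\wedge\gamma]$, the maps
\[
\kappa\mapsto[\kappa]\qquad\text{and}\qquad\kappa\mapsto[\eta\wedge\omega^{2-k}\wedge\kappa]
\]
are isomorphisms from $P^k$ onto $H^k(\Gp)$ and $H^{5-k}(\Gp)$. It remains to see that every pair in $\rel_k$ comes from an element of $P^k$.

Let $\kappa$ be as in the definition of $\rel_k$. It is closed and basic, so by Proposition~\ref{cohomology}(a) we can write $\kappa=\kappa_0+d\varepsilon$ with $\kappa_0\in\cH^k$ and $\varepsilon$ basic. The form $\omega^{3-k}\wedge\kappa_0\in\cH$ is zero in basic cohomology, so it vanishes, and $\kappa_0\in P^k$. For every $\kappa'\in P^k$,
\[
\eta\wedge\omega^{2-k}\wedge(\kappa-\kappa_0)\wedge\kappa'=-d(\eta\wedge\omega^{2-k}\wedge\varepsilon\wedge\kappa'),
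\]
because basic $5$-forms vanish. By Poincar\'e duality, the closed form $\eta\wedge\omega^{2-k}\wedge(\kappa-\kappa_0)$ is exact. Hence $\kappa$ and $\kappa_0$ give the same pair.

{\em (3)} By Proposition~\ref{cohomology}(c), the assignment $a_1\mapsto\theta$, $a_2\mapsto\gamma$, $b\mapsto\eta\wedge\sigma$ defines a quasi-isomorphism $\Lambda\langle a_1,a_2,b\rangle\to\Omega^*(\Gp)$. A free algebra with zero differential is minimal and equals its own cohomology.

{\em (4)} By Proposition~\ref{cohomology}(a), the CDGA \eqref{tievsky} is isomorphic to $\cT$, with $y$ corresponding to $\eta$. So the claim is Proposition~\ref{cohomology}(b).

{\em (5)} The form $\lambda=p\,\theta$ is closed and not exact, and \eqref{structure} says that $d_\lambda\alpha=0$ and $d_{-\lambda}\beta=0$. Suppose that $\Gp$ has a Sasakian structure, and take $\mu$ from Proposition~\ref{product-obstruction}. By Proposition~\ref{cohomology}(c), $\mu=\mu_0+df$ with $0\ne\mu_0\in\langle\theta,\gamma\rangle$. Choose $\nu\in\langle\theta,\gamma\rangle$ with $\mu_0\wedge\nu=\theta\wedge\gamma$, and put $\tau=\beta\wedge\nu\wedge\eta$, where $\eta$ is still the form in \eqref{coframe}. Then
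\[
d_{-\lambda}\tau=\beta\wedge\nu\wedge(\theta\wedge\gamma-\alpha\wedge\beta)=0 .
\]
By \eqref{leibniz}, the form $\alpha\wedge\tau$ is closed. Since $\mu\wedge\alpha$ is $d_\lambda$-exact, \eqref{leibniz} also shows that $\mu\wedge\alpha\wedge\tau$ is exact. Integrating over $\Gp$, we obtain
\[
0=\int\mu\wedge\alpha\wedge\tau=\int\mu_0\wedge\alpha\wedge\tau=\int\alpha\wedge\beta\wedge\theta\wedge\gamma\wedge\eta .
\]
The last integrand is a volume form, which is a contradiction.
\end{proof}

\end{document}
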